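\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\Mp}{M^{n\times n}_+}
\newcommand{\1}{\mathbf 1}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short existence proof for a nonlinear elasticity model\\ of image comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ball and Horner that their polyconvex image comparison functional, with bounded measurable intensities and $n$th power coercivity, attains its minimum among Sobolev homeomorphisms between two given domains. The original proof rests on a separate theorem on uniform convergence up to the boundary. We replace this by an elementary estimate showing that the image of a ball contains a ball of controlled radius. The boundary then plays no part, and the theorem holds for arbitrary bounded domains.

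We also shorten the proof of their second principal result, that affine maps are always optimal only for stored energies which are convex functions of the determinant.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the existence theory for the model of image comparison proposed by Ball \& Horner \cite{BH23,BH}. In that model an image is a pair $P=(\om,c)$ consisting of a bounded domain $\om\subset\R^n$, $n\geq1$, and a measurable intensity $c$ on $\om$. Two images $P_1=(\om_1,c_1)$ and $P_2=(\om_2,c_2)$ are matched by minimising
\begin{equation}\label{I}
I(y)=\int_{\om_1}\psi(c_1(x),c_2(y(x)),Dy(x))\dd x
\end{equation}
over homeomorphisms $y$ of $\om_1$ onto $\om_2$, with no prescribed boundary values. The main theorem of \cite{BH} asserts that a minimiser exists when the domains are Lipschitz and $\psi$ is continuous, polyconvex and coercive.

Earlier results, such as those of Droske \& Rumpf \cite{DR} and Rumpf \cite{Ru}, fix the boundary values and require more of the intensities. Like the theorem announced in \cite{BH23}, they also assume growth of order $p>n$, for which uniform convergence of a minimising subsequence comes from the Sobolev embedding. In \cite{BH} the growth is only of order $n$, and the chief difficulty is to show that the limit of a minimising sequence is still a homeomorphism onto $\om_2$. This is deduced there from a theorem of Ball, Onninen \& Iwaniec \cite{BOI} on uniform convergence in $\bar\om_1$, which is quoted without proof.

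The closest earlier work on this difficulty is that of Iwaniec \& Onninen \cite{IO09,IO11}. They show that, for sufficiently regular domains, a weak $W^{1,n}$ limit of homeomorphisms with inner distortion bounded in $L^1$ is a homeomorphism. We use neither their results nor \cite{BOI}. Instead we prove directly that the maps in a minimising sequence, and their inverses, are uniformly open. Statements of this Koebe type are known for mappings obeying modulus inequalities (see Sevost'yanov \& Targonskii \cite{ST} and Mateljevi\'c \& Sevost'yanov \cite{MS}), and the device of two connected sets crossing many concentric spheres is classical (see \cite[\S10]{Va}). Our observation is that coercivity, through its control of volumes, provides two such sets at once: the images of a ball and of a shell around it.

Section \ref{model} describes the model. In Section \ref{existence} we prove the existence theorem (Theorem \ref{exthm}), without the assumption that the domains are Lipschitz. The remaining two sections are not needed for that proof. Section \ref{scaling} gives a short proof of the characterisation in \cite{BH} of the energies for which affine maps are always optimal (Theorem \ref{affine}). In Section \ref{remarks} we remark that for Lipschitz domains our method also yields the convergence up to the boundary quoted in \cite{BH}.

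\section{The elasticity model}\label{model}

Let $\om_1,\om_2\subset\R^n$ be bounded domains and let $K\subset\R^m$ be compact. We write $|E|$ for the Lebesgue measure of a set $E$, $|A|$ for the Euclidean norm of a matrix $A$, and $\Mp$ for the set of real $n\times n$ matrices of positive determinant. The vector of all minors of $A$, with $\det A$ placed last, is denoted by $\mathbf J(A)\in\R^\sigma\times\R$.

The admissible class $\mA_n$ consists of the homeomorphisms $y$ of $\om_1$ onto $\om_2$ such that
\[
y\in W^{1,n}(\om_1,\R^n),\qquad y^{-1}\in W^{1,n}(\om_2,\R^n),\qquad \det Dy>0\ \text{ a.e.}
\]
The hypotheses of \cite{BH} are as follows.
\begin{itemize}
\item[(H1)] (\emph{Continuity}) The function $\psi:K\times K\times\Mp\to[0,\infty)$ is continuous.
\item[(H2)] (\emph{Coercivity}) For all $c,d\in K$ and $A\in\Mp$,
\[
\psi(c,d,A)\geq C\big(|A|^n+|A^{-1}|^n\det A+h(\det A)\big).
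\]
Here $C>0$, and $h:(0,\infty)\to\R$ is bounded below, with $h(\delta)/\delta\to\infty$ as $\delta\to\infty$ and $h(\delta)\to\infty$ as $\delta\to0+$.
\item[(H3)] (\emph{Polyconvexity}) For each $c,d\in K$ there is a convex function $g(c,d,\cdot):\R^\sigma\times(0,\infty)\to\R$ such that $\psi(c,d,A)=g(c,d,\mathbf J(A))$ for all $A\in\Mp$.
\item[(H4)] (\emph{Measurable intensities}) The maps $c_1:\om_1\to K$ and $c_2:\om_2\to K$ are measurable.
\end{itemize}
The lower bound on $h$ is automatic if $h$ is continuous. It is left implicit in \cite{BH}, where it is needed to bound minimising sequences in $W^{1,n}$.

\section{Existence of minimisers}\label{existence}

\subsection{Standard tools}

Besides general measure theory and functional analysis, we use three textbook facts.
\begin{itemize}
\item[(F1)] (\emph{Change of variables}; see \cite{FG,HK,Re}.) A homeomorphism $y\in W^{1,n}(\om,\R^n)$ is differentiable a.e., takes null sets to null sets, and satisfies $\int_\om f(y)|\det Dy|\dd x=\int_{y(\om)}f\dd z$ for every measurable $f\geq0$.
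\item[(F2)] (\emph{Morrey's inequality on spheres}; see \cite[Chapter 2]{HK}.) If $n\geq2$, $x\in\R^n$, and $u\in W^{1,n}_{\rm loc}(\R^n)$ is continuous, then
\[
\int_0^\infty\Big(\osc_{\partial B(x,r)}u\Big)^n\,\frac{\mathrm dr}{r}\leq C_n\int_{\R^n}|\nabla u|^n .
\]
For smooth $u$ this is the integrated form of $(\osc_{\partial B(x,r)}u)^n\leq C_nr\int_{\partial B(x,r)}|\nabla u|^n$. The general case follows by mollification and Fatou's lemma.
\item[(F3)] (\emph{Weak continuity of minors}; see \cite{B77,BCO,Re}.) If $y_j\weak y$ in $W^{1,n}(\om,\R^n)$, then $\mathbf J(Dy_j)\to\mathbf J(Dy)$ in the sense of distributions.
\end{itemize}
Let $y\in\mA_n$ and $\xi=y^{-1}$. By (F1), applied to both maps, $c_2\circ y$ is measurable and is determined a.e.\ by the a.e.\ values of $c_2$. Thus $I(y)\in[0,\infty]$ is well defined. The chain rule gives $D\xi(y(x))=Dy(x)^{-1}$ a.e., and so, for measurable $E\subset\om_1$,
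\begin{equation}\label{cov}
|y(E)|=\int_E\det Dy\dd x,\qquad
\int_{\om_2}|D\xi|^n\dd z=\int_{\om_1}|(Dy)^{-1}|^n\det Dy\dd x .
\end{equation}

\subsection{Existence theorem}

\begin{theorem}\label{exthm}
Let $\om_1,\om_2\subset\R^n$, $n\geq1$, be bounded domains for which $\mA_n\neq\emptyset$, and assume {\rm(H1)--(H4)}. Then $I$ attains its infimum over $\mA_n$.
\end{theorem}

For Lipschitz domains this is the existence theorem of \cite[Section 3.2]{BH}. The proof below differs from the one given there in two places. Lemma \ref{open} replaces the theorem of \cite{BOI} and the extension of admissible maps to the boundary. Lemma \ref{freeze}, a single application of Lusin's theorem, replaces the three lemmas used in \cite{BH} to handle the intensities. (Treating such compositions by approximation is a familiar idea; compare \cite{GKMS,SW}.) The closing convexity argument is the usual one \cite{BCO,Ei}, as in \cite{BH}.

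\begin{proof}[Proof of Theorem \ref{exthm}]
There is nothing to prove if $\inf_{\mA_n}I=\infty$. Otherwise take a minimising sequence $y_j$ with $I(y_j)\leq L$, where $0<L<\infty$, and put $\xi_j=y_j^{-1}$.

\medskip\noindent\emph{Step 1. Bounds.}
By (H2) and \eqref{cov} there is $\Lambda<\infty$ such that
\begin{equation}\label{energy}
\int_{\om_1}|Dy_j|^n\dd x+\int_{\om_2}|D\xi_j|^n\dd z\leq\Lambda\quad\text{for all }j.
\end{equation}
Given $\eta>0$, (H2) also provides $\kappa=\kappa(\eta)>0$ such that $\psi\geq(L/\eta)\det A$ when $\det A>\kappa$, and $\psi\geq L/\eta$ when $\det A<1/\kappa$. Hence $\det A\leq\kappa+\eta\psi/L$ and $1\leq\kappa\det A+\eta\psi/L$ everywhere. Integrating, we obtain
\begin{equation}\label{vol}
|y_j(E)|\leq\kappa|E|+\eta,\qquad |E|\leq\kappa|y_j(E)|+\eta
\end{equation}
for all $j$ and all measurable $E\subset\om_1$. The bounds \eqref{energy}, \eqref{vol} are unchanged when $(y_j,\om_1)$ and $(\xi_j,\om_2)$ are interchanged.

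\medskip\noindent\emph{Step 2. The limit is a homeomorphism.}

\begin{lemma}\label{open}
For every $\ep>0$ there is $\rho>0$ such that, for all $j$,
\begin{align}
B(\xi_j(z),\rho)&\subset\xi_j(B(z,3\ep))\quad\text{whenever }B(z,4\ep)\subset\om_2,\label{open1}\\
B(y_j(x),\rho)&\subset y_j(B(x,3\ep))\quad\text{whenever }B(x,4\ep)\subset\om_1.\label{open2}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove \eqref{open1}. By \eqref{vol} with $\eta=\frac12|B(0,\ep)|$, there is $R>0$, independent of $j$, such that for measurable $F\subset\om_2$
\begin{equation}\label{big}
|F|\geq|B(0,\ep)|\quad\Longrightarrow\quad|\xi_j(F)|>|B(0,R)|.
\end{equation}
If $n=1$ then $\xi_j$ is monotone, and \eqref{big} for the intervals $(z-3\ep,z)$ and $(z,z+3\ep)$ shows that $\rho=R$ will do.

Let $n\geq2$, put $x=\xi_j(z)$, and define
\[
u=\min\{|y_j-z|,3\ep\}\ \text{ in }\om_1,\qquad u=3\ep\ \text{ in }\R^n\setminus\om_1 .
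\]
This function is constant outside the compact subset $\xi_j(\bar B(z,3\ep))$ of $\om_1$. It is therefore continuous on $\R^n$ and belongs to $W^{1,n}_{\rm loc}(\R^n)$, with $\int|\nabla u|^n\leq\Lambda$. Let $s>0$ be the distance from $x$ to $\{u=3\ep\}$. Then $B(x,s)\subset\{u<3\ep\}=\xi_j(B(z,3\ep))$, so we need a lower bound for $s$.

The sets
\[
U=\{u<\ep\},\qquad V=\{2\ep<u<3\ep\}
\]
are connected, being the images under $\xi_j$ of a ball and of a spherical shell. Both meet $B(x,s)$, since $u$ runs from $0$ to $3\ep$ along a radius of that ball. By \eqref{big}, neither is contained in $B(x,R)$. Thus both meet every sphere $\partial B(x,r)$ with $s<r<R$, and on each such sphere the oscillation of $u$ is at least $\ep$. Now (F2) gives $\ep^n\log(R/s)\leq C_n\Lambda$, and we can take $\rho=R\exp(-C_n\Lambda\ep^{-n})$.
\end{proof}

Fix $x\in\om_1$. By \eqref{open2} there is $\rho_x>0$ such that
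\begin{equation}\label{inside}
B(y_j(x),\rho_x)\subset\om_2\quad\text{for all }j.
\end{equation}
For any $\ep\leq\rho_x/4$ we may therefore take $z=y_j(x)$ in \eqref{open1}, which gives $y_j(B(x,\rho))\subset B(y_j(x),3\ep)$ for all $j$. So the $y_j$ are equicontinuous at every point. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a continuous map $y$, and $y(\om_1)\subset\om_2$ by \eqref{inside}.

By symmetry we may also assume that $\xi_j$ converges locally uniformly to a continuous map $\xi:\om_2\to\om_1$. Since $y(x)$ lies in the open set $\om_2$, we have $x=\xi_j(y_j(x))\to\xi(y(x))$. Likewise $y(\xi(z))=z$ for $z\in\om_2$. Hence $y$ is a homeomorphism of $\om_1$ onto $\om_2$, with inverse $\xi$.

\medskip\noindent\emph{Step 3. The limit is admissible.}
By \eqref{vol} and (F1), the sequences $\det Dy_j$ and $\det D\xi_j$ are equi-integrable. We have $y_j\weak y$ and $\xi_j\weak\xi$ in $W^{1,n}$, by \eqref{energy} if $n\geq2$ and by the Dunford--Pettis theorem if $n=1$. The minors of $Dy_j$ of order $k<n$ are bounded in $L^{n/k}$, so they too are equi-integrable. Hence (F3) gives
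\begin{equation}\label{minors}
\mathbf J(Dy_j)\weak\mathbf J(Dy)\quad\text{in }L^1(\om_1,\R^{\sigma+1}).
\end{equation}
Letting $j\to\infty$ in the second inequality of \eqref{vol}, we find that
\begin{equation}\label{vollim}
|E|\leq\kappa\int_E\det Dy\dd x+\eta .
\end{equation}
For $E=\{\det Dy\leq0\}$ this gives $|E|\leq\eta$ for every $\eta>0$. Thus $\det Dy>0$ a.e., and $y\in\mA_n$.

\medskip\noindent\emph{Step 4. The limit is a minimiser.}
Set
\[
f_j=\psi(c_1,c_2\circ y_j,Dy_j),\qquad \hat f_j=\psi(c_1,c_2\circ y,Dy_j).
\]

\begin{lemma}\label{freeze}
$f_j-\hat f_j\to0$ in measure on $\om_1$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lusin's theorem there is a compact set $F\subset\om_2$ such that $c_2|_F$ is continuous and $\kappa(\eta)|\om_2\setminus F|\leq\eta$. By \eqref{vol}, \eqref{vollim}, \eqref{cov} and Chebyshev's inequality, for each $j$ the conditions
\[
y_j(x)\in F,\qquad y(x)\in F,\qquad f_j(x)\leq L/\eta
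\]
fail on sets of measure at most $2\eta$, $2\eta$ and $\eta$ respectively. By (H2), the third condition bounds $|Dy_j(x)|$ from above and $\det Dy_j(x)$ away from zero. It thus confines $Dy_j(x)$ to a compact set $Q\subset\Mp$ independent of $j$ and $x$. The function $(c,z,A)\mapsto\psi(c,c_2(z),A)$ is uniformly continuous on $K\times F\times Q$, and $y_j\to y$ in measure. Hence $\limsup_j|\{|f_j-\hat f_j|>\tau\}|\leq5\eta$ for every $\tau>0$, and $\eta$ is arbitrary.
\end{proof}

Pass to a subsequence for which $f_j-\hat f_j\to0$ a.e. By \eqref{minors} and Mazur's lemma there are finite convex combinations $w_k=\sum_{j\geq k}\lambda_{kj}\mathbf J(Dy_j)$ converging a.e.\ to $\mathbf J(Dy)$. Each $g(c,d,\cdot)$ is convex, hence continuous, on the open set $\R^\sigma\times(0,\infty)$. Therefore, a.e.\ in $\om_1$,
\[
\psi(c_1,c_2\circ y,Dy)=\lim_{k\to\infty}g(c_1,c_2\circ y,w_k)
\leq\liminf_{k\to\infty}\sum_{j\geq k}\lambda_{kj}\hat f_j
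=\liminf_{k\to\infty}\sum_{j\geq k}\lambda_{kj}f_j .
\]
Fatou's lemma now gives $I(y)\leq\liminf_{k}\sum_{j\geq k}\lambda_{kj}I(y_j)=\inf_{\mA_n}I$.
\end{proof}

\section{Quasiconvexity and affinely related images}\label{scaling}

Ball \& Horner also ask when two affinely related images are always best matched by the affine map relating them. They reduce this to a strong form of quasiconvexity for the elastic part $\Psi$ of the integrand. Let $\om\subset\R^n$ be a bounded domain, and for $M\in\Mp$ let $\mathcal D_M$ be the set of orientation-preserving $C^1$ diffeomorphisms of $\om$ onto $M\om$. The condition is
\begin{equation}\label{qc}
\int_\om\big(\Psi(Dy)-\Psi(M)\big)\dd x\geq0\quad\text{for all }M\in\Mp,\ y\in\mathcal D_M ,
\end{equation}
and they characterise it as follows \cite[Section 4.3]{BH}.

\begin{theorem}\label{affine}
Let $\Psi:\Mp\to\R$ be continuous. If $n>1$, assume that $\partial\om$ is of class $C^1$ near points $x_1,\dots,x_n\in\partial\om$ whose outward unit normals $\nu_1,\dots,\nu_n$ span $\R^n$. Then \eqref{qc} holds if and only if $\Psi(A)=h(\det A)$ for a convex function $h:(0,\infty)\to\R$.
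\end{theorem}

For smooth $\Psi$ the idea, sketched in \cite{BH23}, is that the tangential stress must vanish at the boundary. To reach continuous $\Psi$, explicit shear layers and radial maps are constructed in \cite{BH}. We avoid both constructions by noting that \eqref{qc} survives mollification on the group $\Mp$. The use of elementary matrices below is taken from \cite{BH}, as is the blow-up at a boundary point (see also \cite{BM}).

\begin{proof}
Sufficiency is Jensen's inequality, since $\int_\om\det Dy\dd x=|\om|\det M$. For necessity we use \eqref{qc} only for \emph{regular} $y$, by which we mean that $Dy$ takes values in a compact subset of $\Mp$.

\medskip\noindent\emph{Step 1. Reduction to smooth $\Psi$.}
Let $\theta_k\in C_0^\infty(\Mp)$ be nonnegative, with integral $1$ and with supports shrinking to the identity matrix $\1$. The functions
\[
\Psi_k(A)=\int\theta_k(G)\Psi(GA)\dd G=(\det A)^{-n}\int\theta_k(BA^{-1})\Psi(B)\dd B
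\]
are smooth and converge pointwise to $\Psi$. If $y\in\mathcal D_M$ is regular, then so is $Gy\in\mathcal D_{GM}$. By Fubini's theorem, $\Psi_k$ therefore satisfies \eqref{qc} for regular $y$. A pointwise limit of convex functions of the determinant is again such a function, so we may assume that $\Psi$ is smooth.

\medskip\noindent\emph{Step 2. First variation.}
Suppose $n>1$. Fix $i$, write $\nu=\nu_i$ and $H=\{z:z\cdot\nu<0\}$, and let $p\cdot\nu=0$. Representing $\partial\om$ as a graph over its tangent plane at $x_i$, we obtain a $C^1$ diffeomorphism $\Phi$, defined near $0$, such that $\Phi(0)=x_i$, $D\Phi(0)=\1$, and $\Phi(z)\in\om$ exactly when $z\in H$.

Choose $\varphi\in C_0^\infty(B(0,1))$ with $\int_{\partial H}\varphi=1$, so that $\int_H\nabla\varphi\dd z=\nu$. For small $|t|$, the map $w(z)=z+t\varphi(z)p$ is a diffeomorphism of $\R^n$ preserving $H$ and $B(0,1)$. For small $r>0$, we then define a regular $y\in\mathcal D_M$ by
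\[
y(\Phi(rz))=M\Phi(rw(z))\ \text{ for }z\in H\cap B(0,1),\qquad y(x)=Mx\ \text{ elsewhere}.
\]
As $r\to0$ we have $Dy(\Phi(rz))=MD\Phi(rw(z))Dw(z)D\Phi(rz)^{-1}\to MDw(z)$ uniformly. Substituting $x=\Phi(rz)$ in \eqref{qc}, dividing by $r^n$ and letting $r\to0$, we get
\[
\int_H\big(\Psi(M+tMp\otimes\nabla\varphi)-\Psi(M)\big)\dd z\geq0 .
\]
The derivative of the left side at $t=0$ must vanish. Thus $D\Psi(M)\cdot(Mp\otimes\nu)=0$ for every $M\in\Mp$. Apply this to $M_t=M(\1+tp\otimes\nu)$, $t\in\R$. Since $M_tp=Mp$, it says that $\Psi(M_t)$ is independent of $t$.

Let $p_1,\dots,p_n$ be the basis dual to $\nu_1,\dots,\nu_n$. In this basis the maps $\1+tp_k\otimes\nu_i$, $k\neq i$, are the elementary matrices, and these generate $SL(n,\R)$. Hence $\Psi(A)=h(\det A)$ with the smooth function $h(\delta)=\Psi(\delta^{1/n}\1)$. For $n=1$ this conclusion is trivial.

\medskip\noindent\emph{Step 3. Second variation.}
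Let $\delta>0$ and $M=\delta^{1/n}\1$, and take a nonzero $\varphi\in C_0^\infty(\om)$. For small $|t|$, the map $y(x)=M(x+t\varphi(x)e_1)$ is a regular element of $\mathcal D_M$. Hence $\int_\om h(\delta(1+t\partial_1\varphi))\dd x$ has a local minimum at $t=0$. Its second derivative there is $\delta^2h''(\delta)\int_\om(\partial_1\varphi)^2\dd x$, so $h''(\delta)\geq0$.
\end{proof}

\section{Remarks on boundary behaviour}\label{remarks}

In the generality of Theorem \ref{exthm}, admissible maps need not extend continuously to $\bar\om_1$. For example, $re^{i\theta}\mapsto re^{i\theta/2}$, where $0<r<1$ and $0<\theta<2\pi$, takes a slit disc onto a half-disc. Its gradient has singular values $1$ and $\frac12$, so it is admissible and has finite energy, but its limits on the two sides of the slit differ. Interior landmark constraints $y(p_i)=q_i$ nevertheless pass to the limit for any domains, since the convergence in Step 2 of the proof of Theorem \ref{exthm} is locally uniform.

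For landmarks on the boundary one needs convergence in $\bar\om_1$. When the domains are Lipschitz, the argument of Lemma \ref{open} provides this as well.

\begin{proposition}\label{bdry}
Let $\om_1,\om_2$ be bounded Lipschitz domains. Let $y_j$ be homeomorphisms of $\om_1$ onto $\om_2$ which are bounded in $W^{1,n}(\om_1,\R^n)$ and have equi-integrable Jacobians. Then the $y_j$ are uniformly equicontinuous on $\om_1$.
\end{proposition}

\begin{proof}
For $n=1$ this is immediate from equi-integrability. For $n\geq2$, extend the $y_j$ to a bounded sequence in $W^{1,n}(\R^n,\R^n)$, and let $\ep>0$. Each $z\in\om_2$ is the vertex of a closed finite cone $\Gamma_z\subset\om_2\cap B(z,\ep)$ whose measure is positive and independent of $z$. By (F1) and equi-integrability there is $R>0$ such that $|y_j^{-1}(\Gamma_z)|>|B(0,R)|$ for all $j$ and $z$.

Suppose that $z=y_j(x)$ and $z'=y_j(x')$ satisfy $|z-z'|\geq3\ep$, where $x,x'\in\om_1$. The connected sets $y_j^{-1}(\Gamma_z)$ and $y_j^{-1}(\Gamma_{z'})$ both meet $\partial B(x,r)$ whenever $|x-x'|<r<R$. For these $r$, the function $u=|y_j-z|$ has oscillation at least $\ep$ on $\om_1\cap\partial B(x,r)$. The mollifications of $u$ converge at every point of $\om_1$, so the derivation of (F2) applies to this oscillation. It gives $\ep^n\log(R/|x-x'|)\leq C'$, with $C'$ independent of $j,x,x'$. Thus $|x-x'|\geq R\exp(-C'\ep^{-n})$.
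\end{proof}

In particular such maps extend continuously to $\bar\om_1$, and if they converge weakly in $W^{1,n}$ then the extensions converge uniformly. This recovers the statement that \cite{BH} quotes from \cite{BOI}.

\end{document}
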